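# Quasi-stationary distributions of partially absorbed reflected diffusions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carillo, Delande and Nectoux proved that an elliptic diffusion, reflected in a bounded domain and killed on an arbitrary attainable closed part of the boundary, has a unique and exponentially attracting quasi-stationary distribution. We give a short proof under weaker hypotheses. The key observation is that the strong Feller property passes from the interior to the reflecting boundary by the continuous mapping theorem, so no boundary coupling or heat kernel estimate is needed. One explicit barrier then gives their two further theorems, on the principal eigenfunctions and the exit law, with the endpoint Hölder exponent 1/2.

## 1. Results

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set with outward unit normal $n$. Consider the reflected equation

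$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t-n(X_t)\,d\ell_t,\qquad X_t\in\bar D. \tag{1}$$

Here $\ell$ is continuous and nondecreasing, $\ell_0=0$, and $\ell$ increases only when $X\in\partial D$. We assume:

**(H)** $D$ is $C^2$, the coefficients $b,\sigma$ are continuous on $\bar D$, and $\sigma$ is everywhere invertible. Equation (1) has a weak solution from each $x\in\bar D$, unique in law, and the laws $\mathbb P_x$ form a Markov family.

This covers both settings of [CDN]:

- $b,\sigma$ Lipschitz, $\sigma$ invertible, and $D$ of class $C^3$;
- $b$ continuous, $\sigma=\sqrt2\,I$, and $D$ of class $C^4$.

Well-posedness is [LS, Theorem 3.1] in the first setting, and follows from it by Girsanov's theorem in the second.

Let $\Sigma\subset\partial D$ be arbitrary. Put $F=\bar\Sigma$ and $O=\bar D\setminus F$. For a closed set $G$ write $\tau_G=\inf\{t\ge0:X_t\in G\}$, and put $\tau=\tau_F$. Define

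$$P_tf(x)=\mathbb E_xf(X_t),\qquad Q_tf(x)=\mathbb E_x[f(X_t);\,t<\tau].$$

The operators $Q_t$ act on the space $\mathcal B$ of bounded complex Borel functions on $O$, with the supremum norm $\|\cdot\|$. Such functions are extended by zero outside $O$. A probability $\rho$ on $O$ is a *quasi-stationary distribution* (QSD) if $\mathbb P_\rho(X_t\in\cdot\mid t<\tau)=\rho$ for all $t>0$.

**Theorem A.** *Assume (H) and*

**(C)** *$\mathbb P_x(\tau<\infty)>0$ for some $x\in O$.*

*Then there is a unique QSD $\rho$, and it charges every nonempty relatively open subset of $O$. Moreover, there are $\eta,\gamma>0$ and $C\ge1$ such that the following hold.*

1. *For every $t>0$, $Q_t$ is compact on $\mathcal B$, its spectral radius is $e^{-\eta t}$, and $\rho Q_t=e^{-\eta t}\rho$. There is a unique $\varphi\in C_b(O)$ with $\rho(\varphi)=1$ and $Q_t\varphi=e^{-\eta t}\varphi$ for all $t$. It is strictly positive on $O$.*
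2. *For every probability $\nu$ on $O$, every Borel set $E\subset O$ and every $t>0$,*
$$|\mathbb P_\nu(X_t\in E\mid t<\tau)-\rho(E)|\le Ce^{-\gamma t}/\nu(\varphi).$$
3. *$\mathbb P_x(\tau<\infty)=1$ for every $x\in O$.*

The second theorem concerns the smooth case.

**(S)** $D$ and $b$ are $C^\infty$ and $\sigma=\sqrt2\,I$. The set $\Sigma$ is nonempty and open in $\partial D$, and its relative boundary $\partial\Sigma$ is a $C^3$ submanifold of dimension $d-2$.

Put $\mathcal L=\Delta+b\cdot\nabla$. Let $V$ be the closure in $H^1(D)$ of the smooth functions on $\bar D$ that vanish near $F$. As in [CDN], let $A$ be the operator on $L^2(D)$ associated with the form

$$\mathfrak a(h,\psi)=\int_D\big(\nabla h\cdot\nabla\bar\psi-(b\cdot\nabla h)\bar\psi\big),\qquad h,\psi\in V.$$

Thus $A$ is $-\mathcal L$ with the Dirichlet condition on $F$ and the Neumann condition on $\partial D\setminus F$.

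**Theorem B.** *Assume (S). Then (C) holds, and with $\rho,\varphi,\eta$ as in Theorem A:*

1. *$\rho$ has a density $v$, and $A\varphi=\eta\varphi$, $A^*v=\eta v$. Both $\varphi$ and $v$ are positive in $D$ and belong to $C^{0,1/2}(\bar D)\cap C^\infty(\bar D\setminus\partial\Sigma)$.*
2. *$A$ and $A^*$ are quasi-sectorial and have compact resolvents. For each of them, $\eta$ is algebraically simple and every other eigenvalue has real part greater than $\eta$.*
3. *$\partial_nv\in L^q(\partial D)$ for every $q<2$.*
4. *Under $\mathbb P_\rho$, the exit point $X_\tau$ has density $-\partial_nv/\eta$ on $\Sigma$ with respect to surface measure.*

### Previous work and what is new

Theorem A contains Theorem 1 of [CDN]. Theorem B contains their Theorems 2 and 3, where the regularity obtained is $C^{0,1/2-\varepsilon}$ and $L^q$ for some $q>1$. Theirs is the only proof I know at this generality. The driftless case, with spherical absorbing holes, is treated by self-adjoint spectral theory in [CLNSV].

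General criteria for QSDs appear in [GNW, BCOV, V]. They take a regularity or domination property of the process as a hypothesis. Establishing such a property at the reflecting boundary is the main work in the proof of [CDN, Theorem 1].

The contribution here is the proof, chiefly Lemma 2, which obtains that boundary regularity without any boundary estimate.

| Step | In [CDN] | Here |
|---|---|---|
| Strong Feller property | Two proofs: a singular coupling with local-time estimates; the Neumann heat kernel with Girsanov's theorem | One proof, by the continuous mapping theorem, for the killed and unkilled processes together |
| QSD and spectral gap | The criterion of [GNW] | Proved directly in §3 |
| Eigenfunctions | A second Perron–Frobenius theory, Gaussian bounds and $L^p$ semigroups | Read off from Theorem A |
| Regularity at $\partial\Sigma$ | Theorems of Savaré, Shamir and Ott–Brown | One explicit barrier |
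| Exit law | An auxiliary inhomogeneous mixed problem | Dynkin's and Green's formulas |

No result of [CDN], no QSD criterion and no regularity theorem for mixed boundary problems is used. The unbounded examples in the appendix of [CDN] are not considered.

### Classical facts used for Theorem A

Besides stochastic calculus and the Riesz–Schauder theory of compact operators, we use two facts.

**(F1) The Skorokhod map** [Sa, Theorem 4.1]. In a bounded $C^2$ domain, each continuous path $z$ with $z_0\in\bar D$ has a unique reflected path $S(z)=z-\int n\,d\ell$ in $\bar D$, with $\ell$ as in (1). The map $S$ is non-anticipating and continuous for locally uniform convergence.

**(F2) Diffusions without boundary** [SV, Theorems 7.2.1 and 7.2.4], [EK, Theorem 4.6.1]. Let $a,b$ be bounded and continuous on $\mathbb R^d$, with $a$ symmetric and uniformly positive definite. The martingale problem for $\frac12\operatorname{Tr}(a\nabla^2)+b\cdot\nabla$ is well posed, and so is the problem stopped on leaving an open set. Its semigroup $T_t$ is strong Feller: $T_tf$ is continuous for $t>0$ and bounded Borel $f$.

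We apply (F2) to extensions of $b$ and $a=\sigma\sigma^*$ to $\mathbb R^d$. For completeness, the appendix proves the strong Feller statement of (F2) in the two settings of [CDN].

## 2. Regularity of the killed semigroup

This section uses only (H). In particular, $F$ may be empty.

**Lemma 1.**

(a) *The law $\mathbb P_x$ on $C([0,\infty),\bar D)$ is weakly continuous in $x\in\bar D$.*

(b) *For each $x\in\bar D$, we have $\mathbb P_x(X_s\in\partial D)=0$ for almost every $s>0$.*

(c) *$Q_t(x,U)>0$ for all $t>0$, $x\in O$ and nonempty relatively open $U\subset O$.*

*Proof.* These are standard arguments, given in full.

(a) Let $x_k\to x$. Write the solution from $x_k$ as $X^k=S(Z^k)$, where

$$Z^k=x_k+\int b(X^k)\,ds+M^k,\qquad M^k=\int\sigma(X^k)\,dB^k.$$

The coefficients are bounded, so $(Z^k)$ is tight by Kolmogorov's criterion. Let $Z$ be a subsequential limit in law. By (F1), $X^k\to X:=S(Z)$ in law along that subsequence.

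The martingales $M^k$ and $M^k(M^k)^*-\int a(X^k)\,ds$ are continuous functionals of $Z^k$, bounded in $L^2$ at each time. Hence $M=Z-x-\int b(X)\,ds$ is a martingale with bracket $\int a(X)\,ds$. By Lévy's theorem, $\int\sigma(X)^{-1}dM$ is a Brownian motion. So $X$ solves (1) from $x$ and has law $\mathbb P_x$.

(b) Take $\delta\in C^2(\mathbb R^d)$ with $\delta=0$ and $\nabla\delta\ne0$ on $\partial D$. The occupation times formula [RY, Corollary VI.1.6] for the semimartingale $\delta(X)$ gives

$$\int_0^\infty\mathbf 1_{\{\delta(X_s)=0\}}\,|\sigma^*\nabla\delta|^2(X_s)\,ds=0\quad\text{a.s.}$$

Since $\sigma^*\nabla\delta\neq0$ on $\partial D$, Fubini's theorem gives (b).

(c) First let $x\in D$. Choose a smooth path $\pi:[0,t]\to D$ starting at $x$, and $\varepsilon>0$, such that the closed $\varepsilon$-neighbourhood of $\pi$ lies in $D$ and $B(\pi_t,\varepsilon)\subset U$. Put $Y=X-\pi$, and let $\zeta$ be the first time at which $|Y|=\varepsilon$. There is no reflection before $\zeta$.

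For any $k>0$, Girsanov's theorem gives an equivalent probability $\tilde{\mathbb P}$ under which $dY=-kY\,ds+\sigma(X)\,d\tilde B$ up to $t\wedge\zeta$. By Itô's formula, with $C$ independent of $k$,

$$\varepsilon^4\,\tilde{\mathbb P}(\zeta\le t)\le\tilde{\mathbb E}|Y_{t\wedge\zeta}|^4\le\tilde{\mathbb E}\int_0^{t\wedge\zeta}\big(C|Y_s|^2-4k|Y_s|^4\big)\,ds\le\frac{C^2t}{16k}.$$

For large $k$ we get $\tilde{\mathbb P}(\zeta\le t)<1$. By equivalence, $Q_t(x,U)>0$.

Now let $x\in O\cap\partial D$. By (b) and path continuity, there is $s\in(0,t)$ with $\mathbb P_x(X_s\in D)=1$ and $\mathbb P_x(s<\tau)>0$. Then $Q_s(x,D)>0$, so

$$Q_t(x,U)\ge\int_DQ_s(x,dy)\,Q_{t-s}(y,U)>0.\qquad\square$$

**Lemma 2.** *For $t>0$ and $f\in\mathcal B$, the function $Q_tf$ is continuous on $O$. In particular, taking $F=\emptyset$, $P_t$ is strong Feller on $\bar D$.*

*Proof.* For closed $G$, the event $\{\tau_G\le s\}$ is closed in path space. So Lemma 1(a) gives, for $x\notin G$,

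$$\limsup_{y\to x}\mathbb P_y(\tau_G\le s)\le\mathbb P_x(\tau_G\le s)\longrightarrow0\qquad(s\downarrow0). \tag{2}$$

Assume $\|f\|\le1$. For $0<s<t$ put $g_s=Q_{t-s}f$, so that $Q_tf=Q_sg_s$. (This short-time splitting is as in [CZ, Theorem 2.2].)

*Interior points.* Until it hits $\partial D$, the process $X$ has the law of the diffusion in (F2). Therefore

$$|Q_tf(y)-T_sg_s(y)|\le2\,\mathbb P_y(\tau_{\partial D}\le s),\qquad y\in D.$$

Since $T_sg_s$ is continuous, (2) shows that $Q_tf$ is continuous in $D$. This holds for every $t>0$, so each $g_s$ is also continuous in $D$.

*Boundary points.* Fix $x\in O\cap\partial D$. By Lemma 1(b), there are arbitrarily small $s$ with $P_s(x,\partial D)=0$. For such $s$, the bounded function $g_s$ is continuous at $P_s(x,\cdot)$-almost every point. Also $P_s(y,\cdot)\to P_s(x,\cdot)$ weakly as $y\to x$. By the continuous mapping theorem, $P_sg_s$ is continuous at $x$. Finally,

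$$|Q_tf(y)-P_sg_s(y)|\le\mathbb P_y(\tau\le s),\qquad y\in O.$$

Letting $s\downarrow0$ through these values and using (2), we see that $Q_tf$ is continuous at $x$. $\square$

**Lemma 3.** *$Q_t$ is compact on $\mathcal B$ for every $t>0$.*

*Proof.* We use the classical argument for a product of strong Feller kernels [R, Chapter 1, §5]. See [V] for a general treatment of dominated kernels.

Let $(x_j)_{j\ge1}$ be dense in $\bar D$, and put $m=\sum_j2^{-j}P_t(x_j,\cdot)$. If $m(E)=0$, the continuous function $P_t\mathbf 1_E$ vanishes on a dense set, hence everywhere. Thus $Q_t(x,\cdot)\le P_t(x,\cdot)\ll m$ for all $x\in O$.

A bounded sequence in $\mathcal B$ has a subsequence $(f_k)$ converging weak-* in $L^\infty(m)$ to some $f\in\mathcal B$. Then $g_k=Q_t(f_k-f)$ tends to zero boundedly and pointwise, and

$$|Q_{2t}(f_k-f)|\le P_t\Big(\sup_{j\ge k}|g_j|\Big).$$

The right side is continuous on the compact set $\bar D$ and decreases to zero. By Dini's theorem it converges uniformly. So $Q_{2t}$ is compact for every $t>0$. $\square$

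## 3. Proof of Theorem A

Let $Q=Q_1$, and let $\Lambda\le1$ be its spectral radius. Steps 1 and 2 adapt the classical resolvent and equality-case arguments of Perron–Frobenius and Krein–Rutman theory.

**Step 1: an eigenmeasure.** For a closed ball $K\subset D$, Lemmas 1(c) and 2 give $Q\mathbf 1_K\ge c\mathbf 1_K$ with $c>0$. Hence $\Lambda>0$. By compactness, $Q$ has an eigenfunction $f$, with $\|f\|=1$, whose eigenvalue has modulus $\Lambda$. Choose $x_0$ with $f(x_0)\neq0$. Then $Q^k1(x_0)\ge\Lambda^k|f(x_0)|$, so

$$m_z:=\sum_{k\ge0}z^{-k}Q^k1(x_0)\longrightarrow\infty\qquad(z\downarrow\Lambda).$$

For $z>\Lambda$, the probabilities $\nu_z=m_z^{-1}\sum_{k\ge0}z^{-k}\delta_{x_0}Q^k$ satisfy

$$\nu_z=z^{-1}\nu_zQ+m_z^{-1}\delta_{x_0}.$$

The adjoint of $Q$ is compact, so the right side converges in total variation along some sequence $z\downarrow\Lambda$. The limit is a probability $\rho$ on $O$ with $\rho Q=\Lambda\rho$. By Lemma 1(c), $\rho$ charges every nonempty open set.

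**Step 2: the gap.** The closed subspace $N=\{f\in\mathcal B:\rho(f)=0\}$ is $Q$-invariant. Suppose that $f\in N$ and $Qf=zf$ with $|z|\ge\Lambda$. Then $f$ is continuous, and

$$Q|f|\ge|Qf|\ge\Lambda|f|.$$

The two outer terms have the same $\rho$-integral, so $Q|f|(x)=|Qf(x)|$ for some $x$. Thus, for some constant $\alpha$, we have $f=e^{i\alpha}|f|$ almost everywhere for $Q(x,\cdot)$. By continuity and Lemma 1(c), this holds everywhere. Now $\rho(f)=0$ gives $\rho(|f|)=0$, so $f=0$.

The compact operator $Q|_N$ therefore has spectral radius less than $\Lambda$. So for some $C,\gamma>0$,

$$\|\Lambda^{-k}Q^kf\|\le Ce^{-\gamma k}\|f\|,\qquad f\in N,\ k\ge0. \tag{3}$$

Apply (3) to $\Lambda^{-1}Q1-1\in N$. It shows that $\Lambda^{-k}Q^k1$ converges uniformly, at rate $e^{-\gamma k}$, to a function $\varphi\ge0$ with $Q\varphi=\Lambda\varphi$ and $\rho(\varphi)=1$. By Lemmas 2 and 1(c), $\varphi$ is continuous and strictly positive. Applying (3) to $f-\rho(f)$ now gives

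$$\|\Lambda^{-k}Q^kf-\rho(f)\varphi\|\le Ce^{-\gamma k}\|f\|,\qquad f\in\mathcal B. \tag{4}$$

**Step 3: continuous time.** Since $Q_t$ commutes with $Q$, (4) gives $\rho(Q_tf)\,\varphi=\rho(f)\,Q_t\varphi$. Put $c(t)=\rho(Q_t1)$. Taking $f=1$ gives $Q_t\varphi=c(t)\varphi$, and then $\rho Q_t=c(t)\rho$. In particular, $\rho$ is a QSD once $c(t)>0$ is known.

The function $c$ is multiplicative and nonincreasing, with $c(1)=\Lambda$. Hence $c(t)=e^{-\eta t}$, where $\eta=-\log\Lambda\ge0$. Applying (4) to $Q_{t-k}f$ with $k=\lfloor t\rfloor$ yields

$$\|e^{\eta t}Q_tf-\rho(f)\varphi\|\le Ce^{-\gamma t}\|f\|,\qquad f\in\mathcal B,\ t\ge0. \tag{5}$$

**Step 4: conclusion.** Estimate (5) shows that $Q_t$ has spectral radius $e^{-\eta t}$ and that $\varphi$ is unique.

For any probability $\nu$ on $O$,

$$\nu(Q_t1)\ge\nu(Q_t\varphi)/\|\varphi\|=e^{-\eta t}\nu(\varphi)/\|\varphi\|.$$

So (5), with $f=\mathbf 1_E-\rho(E)$, gives

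$$|\mathbb P_\nu(X_t\in E\mid t<\tau)-\rho(E)|=\frac{|\nu(Q_tf)|}{\nu(Q_t1)}\le\frac{C\|\varphi\|e^{-\gamma t}}{\nu(\varphi)}.$$

This is item 2. Taking $\nu$ to be any QSD shows that $\nu=\rho$.

If $\eta=0$, then for every $t>0$ the continuous nonnegative function $1-Q_t1$ has zero $\rho$-integral. It then vanishes on $O$, contradicting (C). Hence $\eta>0$. Finally, (5) gives $\mathbb P_x(\tau>t)\le Ce^{-\eta t}$, which proves item 3. $\blacksquare$

## 4. Proof of Theorem B

Assume (S). Near a point of $\partial\Sigma$, the set $\Sigma$ occupies either one side or both sides of $\partial\Sigma$. The points of the first kind form the relative boundary $\Gamma$ of $F$, which is a union of components of $\partial\Sigma$. Write $d_\Gamma=\operatorname{dist}(\cdot,\Gamma)$, with $d_\Gamma=1$ if $\Gamma$ is empty.

With $\kappa_0=(1+\|b\|_\infty^2)/2$, Young's inequality gives

$$\operatorname{Re}\mathfrak a(h,h)\ge\tfrac12\|h\|_{H^1}^2-\kappa_0\|h\|_{L^2}^2. \tag{6}$$

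So $\mathfrak a$ is a densely defined closed sectorial form. By [K, VI §2 and IX §1], $A$ and $A^*$ are quasi-m-sectorial, and $-A$, $-A^*$ generate holomorphic semigroups. Their resolvents map $L^2$ boundedly into $H^1$, so they are compact by Rellich's theorem.

We also use classical regularity for a *single* boundary condition.

**(F3)** ([ADN], [GT, Chapters 6 and 8].) Let $\mathcal M=-\Delta+\beta\cdot\nabla+c_0$ and $\mathcal N=\partial_n+c_1$ have smooth coefficients. Let $f\in C^\infty(\bar D)$, $x\in\bar D$ and $R\le1$. Suppose $h$ is an $H^1$ weak solution of $\mathcal Mh=f$ in $D\cap B(x,R)$, with either $h=0$ on all of $\partial D\cap B(x,R)$ or $\mathcal Nh=0$ on all of it. Then $h$ is smooth on $\bar D\cap B(x,R)$. The rescaled Schauder estimate gives, with $C$ independent of $x$ and $R$,

$$|\nabla h(x)|\le C\Big(R^{-1}\sup_{D\cap B(x,R)}|h|+R\|f\|_{C^1}\Big).$$

### 4.1 A barrier

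Barriers for mixed problems are an established tool; see [Li], and [LLS] for exponents below $1/2$. The barrier below is a correction of the model solution $\operatorname{Im}\sqrt z$.

**Lemma 4.** *Let $\kappa\in\mathbb R$ and $f\in C^\infty(\bar D)$. Let $h$ be a real solution of $(A+\kappa)h=f$ or of $(A^*+\kappa)h=f$. Then $h\in C^{0,1/2}(\bar D)\cap C^\infty(\bar D\setminus\Gamma)$, $h=0$ on $F$, and*

$$|h|\le Cd_\Gamma^{1/2},\qquad|\nabla h|\le Cd_\Gamma^{-1/2}. \tag{7}$$

*Proof.* For real functions, let $\mathfrak b(h,\psi)$ be $\mathfrak a(h,\psi)+\kappa\int h\psi$ in the first case, and $\mathfrak a(\psi,h)+\kappa\int h\psi$ in the second. Then $\mathfrak b(h,\psi)=\int f\psi$ for all real $\psi\in V$.

If $\psi$ is Lipschitz and $w$ is $C^2$ near its support, integration by parts gives

$$\mathfrak b(w,\psi)=\int_D\psi\,\mathcal Mw+\int_{\partial D}\psi\,\mathcal Nw, \tag{8}$$

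with operators as in (F3). Here $\mathcal N=\partial_n$ for $A$, and $\mathcal N=\partial_n-b\cdot n$ for $A^*$. By (F3), $h$ is smooth on $\bar D\setminus\Gamma$, vanishes on $F\setminus\Gamma$, and satisfies $\mathcal Nh=0$ on $\partial D\setminus F$. It remains to work near $\Gamma$.

*The barrier.* Let $\delta$ be the distance to $\partial D$. Let $\xi$ be the signed geodesic distance to $\Gamma$ in $\partial D$, positive on the side of $F$, and extended constantly along normals. Near $\Gamma$ these functions are $C^2$, and

$$|\nabla\delta|=1,\qquad\nabla\xi\cdot\nabla\delta=0,\qquad|\nabla\xi|^2=1+O(\delta).$$

Write $\xi+i\delta=re^{i\theta}$ with $0\le\theta\le\pi$. Then $r$ is comparable to $d_\Gamma$, and the reflecting boundary is $\{\theta=\pi\}$. Set

$$w=\sqrt r\,\sin(\theta/2)-r+2\xi-\delta.$$

Since $2\cos\theta-\sin\theta-1\ge1-6\sin(\theta/2)$, we have $r\le w\le C\sqrt r$ for $r\le1/36$.

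As a function of $(\xi,\delta)$, $w$ has Laplacian $-1/r$. Its first derivatives are $O(r^{-1/2})$ and its second derivatives are $O(r^{-3/2})$. Also $\partial_\delta w=-1$ on $\{\theta=\pi\}$. Hence $w$ is in $H^1$ near $\Gamma$, and by the chain rule

$$\mathcal Mw=r^{-1}+O(r^{-1/2}),\qquad \mathcal Nw=1+O(r^{1/2})\ \text{ on }\{\theta=\pi\}.$$

So on a thin tube $U=\{r<r_0\}$ around $\Gamma$ in $\bar D$, we have $\mathcal Mw\ge1$, and $\mathcal Nw\ge0$ on the reflecting boundary.

*Comparison.* Choose $M\ge\|f\|_\infty$ such that $h\le Mw$ on $\{r_0/2\le r\le r_0\}$. Let $\chi\ge0$ be a Lipschitz cutoff supported in $U$ and equal to $1$ on $\{r\le r_0/2\}$. Put $\psi=\chi(h-Mw)^+$. This function equals $(h-Mw)^+$ throughout $U$.

Take smooth real $h_k\to h$ in $H^1$, each vanishing near $F$. The functions $\psi_k=\chi(h_k-Mw)^+$ are Lipschitz and nonnegative, vanish near $F$, and converge to $\psi$ in $H^1$. By (8),

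$$\mathfrak b(h-Mw,\psi_k)\le\int_D(f-M)\psi_k\le0.$$

In the limit, $\mathfrak b(\psi,\psi)=\mathfrak b(h-Mw,\psi)\le0$. Fix $p>2$ with $H^1(D)\subset L^p(D)$. By (6) and the Hölder and Sobolev inequalities,

$$\|\psi\|_{H^1}^2\le C\|\psi\|_{L^2}^2\le C'|U|^{1-2/p}\|\psi\|_{H^1}^2,$$

where $C'$ is independent of $r_0$ and $M$. If $r_0$ was chosen small enough, then $\psi=0$, that is, $h\le Mw$ in $U$. The same argument applies to $-h$. This proves the first bound in (7), and we set $h=0$ on $\Gamma$.

*Gradient and Hölder bounds.* Let $R$ be a small fixed multiple of $d_\Gamma(x)$. The ball $B(x,R)$ meets at most one type of boundary, so (F3) gives the second bound in (7).

Any $x,y\in\bar D$ can be joined in $\bar D$ by a path of length at most $C_D|x-y|$. If $C_D|x-y|<d_\Gamma(x)/2$, integrate the gradient bound along this path. Otherwise $d_\Gamma(x)+d_\Gamma(y)\le C|x-y|$, and the first bound in (7) applies. In both cases $|h(x)-h(y)|\le C|x-y|^{1/2}$. $\square$

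### 4.2 Identification of the semigroup

Let $f\in C^\infty(\bar D)$ be real, let $\kappa>\kappa_0$, and put $h=(A+\kappa)^{-1}f$. Apply Itô's formula to $e^{-\kappa t}h(X_t)$, stopping at time $k$ or when $X$ first comes within $1/k$ of $F$. The reflection term vanishes because $\partial_nh=0$ on $\partial D\setminus F$. Since $h$ is continuous on $\bar D$ and zero on $F$, letting $k\to\infty$ gives

$$h(x)=\int_0^\infty e^{-\kappa t}Q_tf(x)\,dt,\qquad x\in O.$$

If (C) failed, the choice $f=1$ would give $h=1/\kappa$ on $O$. By continuity this contradicts $h|_F=0$. So (C) holds and Theorem A applies.

We also have $h=\int_0^\infty e^{-\kappa t}e^{-tA}f\,dt$. Both $Q_tf$ and $e^{-tA}f$ are right-continuous in $t$ with values in $L^2(D)$. Uniqueness of Laplace transforms therefore gives

$$e^{-tA}f=Q_tf\quad\text{a.e. in }D,\qquad t\ge0. \tag{9}$$

By the monotone class theorem, (9) holds for every bounded Borel $f$.

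### 4.3 The spectrum

By (9), $e^{-tA}\varphi=e^{-\eta t}\varphi$. Hence $\varphi\in\operatorname{dom}A$ and $A\varphi=\eta\varphi$.

Now let $A^*g=\mu g$ with $g\ne0$. For every real bounded Borel $f$, (9) and (5) give

$$e^{(\eta-\mu)t}\int_Dgf=\int_Dg\,e^{\eta t}Q_tf\ \longrightarrow\ \rho(f)\int_Dg\varphi\qquad(t\to\infty). \tag{10}$$

Choose $f$ with $\int gf\ne0$. Convergence of the left side forces $\mu=\eta$ or $\operatorname{Re}\mu>\eta$. The same holds for the eigenvalues of $A$, which are the conjugates of those of $A^*$.

When $\mu=\eta$, (10) says that $g\,dx$ is a multiple of $\rho$. By the Fredholm alternative,

$$\dim\ker(A^*-\eta)=\dim\ker(A-\eta)\ge1.$$

Therefore $\rho$ has a density $v$ that spans $\ker(A^*-\eta)$, and $\varphi$ spans $\ker(A-\eta)$.

An equation $(A-\eta)h=\varphi$ would imply $1=\int\varphi v=\int h\,(A^*-\eta)v=0$. So $\eta$ is algebraically simple for $A$, and by the symmetric argument also for $A^*$.

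Lemma 4, with $\kappa=-\eta$ and $f=0$, gives the regularity of $\varphi$ and $v$. Since $v\ge0$ and $v\not\equiv0$, the strong maximum principle gives $v>0$ in $D$. This proves items 1 and 2.

### 4.4 The normal derivative and the exit law

By (7), $|\partial_nv|\le Cd_\Gamma^{-1/2}$. Since $\Gamma$ has codimension one in $\partial D$, item 3 follows.

The divergence theorem holds for every vector field that is $C^1$ on $\bar D\setminus\Gamma$, is $O(d_\Gamma^{-1/2})$, and has integrable divergence. To see this, multiply the field by a cutoff that rises from $0$ to $1$ on $\{\varepsilon\le d_\Gamma\le2\varepsilon\}$. That set has volume $O(\varepsilon^2)$, so the extra term is $O(\varepsilon^{-1/2}\varepsilon^{-1}\varepsilon^2)$, which tends to zero. Applied to $g\nabla v$ with $g$ smooth, this also shows that the pointwise and weak normal derivatives of $v$ agree.

Let $g\in C^\infty(\partial D)$, and extend it smoothly to $\bar D$ with $\partial_ng=0$. The field $v\nabla g-g\nabla v+gvb$ has divergence $v(\mathcal Lg+\eta g)$. Its normal component is zero on $\partial D\setminus F$, where $\partial_nv=(b\cdot n)v$. On $F\setminus\Gamma$ the normal component is $-g\,\partial_nv$.

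Since $\mathbb E_\rho\tau=1/\eta<\infty$, Dynkin's formula applies. Together with the divergence theorem, it gives

$$\mathbb E_\rho\,g(X_\tau)=\rho(g)+\int_0^\infty\rho(Q_t\mathcal Lg)\,dt=\frac1\eta\int_Dv\,(\eta g+\mathcal Lg)=-\frac1\eta\int_\Sigma g\,\partial_nv.$$

Here we used that $F\setminus\Sigma=\partial\Sigma$ has zero surface measure. Smooth functions determine finite measures on $\partial D$, so item 4 follows. $\blacksquare$

## Appendix. The strong Feller property in $\mathbb R^d$

In both settings of [CDN], the extension of $a$ can be taken Lipschitz. Then $\varsigma=a^{1/2}$ is bounded and Lipschitz, and $\varsigma\ge cI$ for some $c>0$. We recall the standard reverse Poincaré argument (cf. [BGL, §4.7]).

First suppose that $b=0$, that $\varsigma$ is smooth with bounded derivatives, and that $f\in C_c^\infty(\mathbb R^d)$ is real. Let $dY=\varsigma(Y)\,dB$ with $Y_0=x$, and put $u_t=T_tf$. Itô's formula and isometry give

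$$\|f\|_\infty^2\ge\operatorname{Var}f(Y_t)\ge c^2\int_0^t\mathbb E|\nabla u_{t-s}(Y_s)|^2\,ds.$$

Differentiate $u_t(x)=\mathbb E\,u_{t-s}(Y_s)$ in $x$. Gronwall's lemma gives $\mathbb E|\nabla_xY_s|^2\le Ce^{Ct}$ for $s\le t$. So by the Cauchy–Schwarz inequality,

$$|\nabla u_t(x)|^2\le Ce^{Ct}\,\mathbb E|\nabla u_{t-s}(Y_s)|^2.$$

Integrating in $s$, we obtain

$$|T_tf(x)-T_tf(y)|\le C_t\|f\|_\infty|x-y|,$$

where $C_t$ depends only on $t$, $d$, $c$ and the Lipschitz constant of $\varsigma$. The bound therefore passes to Lipschitz $\varsigma$ by mollification. It is a total variation bound, so it holds for all bounded Borel $f$.

Now add a bounded drift, and call the new semigroup $T^b$. The Girsanov density at time $s$ has variance at most $e^{Cs}-1$. Hence $\|T_s^bg-T_sg\|_\infty\le(e^{Cs}-1)^{1/2}\|g\|_\infty$. Thus $T_t^bf$ is the uniform limit, as $s\downarrow0$, of the continuous functions $T_sT^b_{t-s}f$. $\square$

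## References

- [ADN] S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, *Comm. Pure Appl. Math.* 12 (1959).
- [BCOV] M. Benaïm, N. Champagnat, W. Oçafrain, D. Villemonais, Degenerate processes killed at the boundary of a domain, arXiv:2103.08534.
- [BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
- [CDN] L. Carillo, L. Delande, B. Nectoux, Entropic metastability for drifted reflected Brownian motion: quasi-stationary distributions, regularity, and the exit position distribution, arXiv:2610.26378.
- [CLNSV] L. Carillo, T. Lelièvre, T. Normand, G. Stoltz, U. Vaes, The narrow escape problem in arbitrary dimension, arXiv:2608.02212.
- [CZ] K. L. Chung, Z. Zhao, *From Brownian Motion to Schrödinger's Equation*, Springer, 1995.
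- [EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
- [GNW] A. Guillin, B. Nectoux, L. Wu, Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems, *J. Eur. Math. Soc.* 26 (2024).
- [GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [K] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
- [Li] G. M. Lieberman, Optimal Hölder regularity for mixed boundary value problems, *J. Math. Anal. Appl.* 143 (1989).
- [LLS] K.-A. Lee, S.-C. Lee, W. Schefer, Optimal Hölder regularity for solutions to Signorini-type obstacle problems, arXiv:2501.16179.
- [LS] P.-L. Lions, A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, *Comm. Pure Appl. Math.* 37 (1984).
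- [R] D. Revuz, *Markov Chains*, 2nd ed., North-Holland, 1984.
- [RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
- [Sa] Y. Saisho, Stochastic differential equations for multi-dimensional domain with reflecting boundary, *Probab. Theory Related Fields* 74 (1987).
- [SV] D. W. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
- [V] D. Villemonais, Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory, arXiv:2510.19573.
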